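\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cons}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Abundant packings and choosability with separation\\ in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,c)$-list for a graph offers $k$ colors to each vertex, with at most $c$ colors common to any two adjacent vertices. The least $k$ for which every such list admits a proper coloring of $G$ is denoted by $\chi_\ell(G,c)$. F\"uredi, Kostochka and Kumbhat proved that $\chi_\ell(K_n,c)\sim\sqrt{cn}$ for fixed $c$, and conjectured that no $n$-vertex graph has a larger value than $K_n$. We prove that $\chi_\ell(G,c)\le\lceil\sqrt{cn}+1/2\rceil$ for every $c$ and every graph $G$ on $n\ge n_0$ vertices, where $n_0$ is an absolute constant. The previous bound was $(1+o(1))\sqrt{cn}$. For each $c$ the new bound is attained for infinitely many $n$, and for these $n$ it confirms the conjecture.

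The problem for $K_n$ amounts to finding the fewest points $v_0(k,t)$ in a $(v,k,t)$ packing with more blocks than points. We also show that $v_0(k,t)\sim k^2/(t-1)$ uniformly in $2\le t\le k$, and note that a bound of Rankin gives the exact value of $v_0(k,t)$ for infinitely many $k$, for every $t\ge2$.
\end{abstract}

\section{Preliminaries on packings and lists}\label{s1}

A family of $k$-subsets (blocks) of a $v$-set is a $(v,k,t)$ {\em packing} if distinct blocks share fewer than $t$ points. It is {\em abundant} if it has more than $v$ blocks, and $v_0(k,t)$ is the smallest $v$ for which this can happen. We write $c=t-1$. By the Johnson bound~\cite{Johnson}, any $s$ blocks of a $(v,k,c+1)$ packing cover at least
\begin{equation}\label{eqJ}
 J(s):=\frac{k^2s}{k+c(s-1)}
\end{equation}
points.

A {\em $(k,c)$-list} $L$ for a graph $G$ assigns a $k$-set $L(u)$ of colors to each vertex $u$, so that $|L(u)\cap L(w)|\le c$ for each edge $uw$. Following Kratochv\'{\i}l, Tuza and Voigt~\cite{KTV}, let $\chi_\ell(G,c)$ be the least $k$ such that $G$ can be properly colored from every $(k,c)$-list. Since lists can be shortened, every larger $k$ has the same property.

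By Hall's theorem, $K_n$ can be colored from $L$ unless some $s$ of the lists contain fewer than $s$ colors in total. For $k>c$, such lists form an abundant packing on fewer than $n$ points. Conversely, $v_0+1$ blocks of a smallest abundant packing can serve as lists. Hence, as observed in~\cite{FKK}, for $k>c$ we have
\begin{equation}\label{eqK}
 \chi_\ell(K_n,c)\le k\quad\Longleftrightarrow\quad n\le v_0(k,c+1).
\end{equation}

F\"uredi, Kostochka and Kumbhat~\cite{FKK} proved that $v_0(k,c+1)\sim k^2/c$ for fixed $c$, and so $\chi_\ell(K_n,c)\sim\sqrt{cn}$. Their lower bound can be written as
\begin{equation}\label{eqFKK}
 v_0(k,c+1)\ge\frac{k^2}{c}-\frac{(c-1)(k-c)}{c(c+1)}.
\end{equation}
They also conjectured that
\begin{equation}\label{eqC}
 \chi_\ell(G,c)\le\chi_\ell(K_n,c)\quad\text{for every $n$-vertex graph $G$.}
\end{equation}
This is not a matter of monotonicity, because the lists of nonadjacent vertices may overlap arbitrarily. For graphs of maximum degree $\Delta$, the Local Lemma gives $\chi_\ell(G,c)=O(\sqrt{c\Delta})$, see~\cite{KTV}. The best general bound we know of is $(1+o(1))\sqrt{c\Delta}$. It follows from the theorem on independent transversals of Kang and Kelly~\cite{KK} and of Glock and Sudakov~\cite{GS}, and for $c=1$ from earlier work of Molloy and Thron~\cite{MT}. Thus~\eqref{eqC} was known up to a factor $1+o(1)$.

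We use three more standard tools. By Tur\'an's theorem, a graph with $d$ vertices, $e$ edges and independence number at most $a$ satisfies
\begin{equation}\label{eqT}
 d+2e\ge d^2/a.
\end{equation}
Chernoff's bounds~\cite{JLR} state that for a binomial or hypergeometric variable $Y$, for $0<\eps\le1$ and for $\mu\ge\E Y$,
\[
 \Pr\big(Y\le(1-\eps)\E Y\big)\le\exp(-\eps^2\E Y/2),\qquad
 \Pr\big(Y\ge(1+\eps)\mu\big)\le\exp(-\eps^2\mu/3).
\]
The last tool is the Local Lemma argument of~\cite{KTV}.

\begin{lem}\label{LLL}
Suppose that a graph has $s$ vertices, each list has at least $r>0$ colors, and adjacent lists share at most $c$ colors. If $8cs\le r^2$, then the graph can be properly colored from the lists.
\end{lem}

\begin{proof}
Choose the colors uniformly and independently. An edge is monochromatic with probability at most $p=c/r^2$, and this event is mutually independent of all but at most $d=2s$ of the others. As $4pd\le1$, the Local Lemma applies.
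\end{proof}

\section{Main results and an application}\label{s2}

The Johnson bound implies Hall's condition for $K_n$ whenever $J(n)\ge n$, that is, whenever $c(n-1)\le k(k-1)$. Our main result is that the same inequality guarantees a coloring of every graph.

\begin{thm}\label{main}
There is an absolute constant $k_0$ with the following property. If $k\ge k_0$, $c\ge1$ and
\[
 c(n-1)\le k(k-1),
\]
then $\chi_\ell(G,c)\le k$ for every graph $G$ on $n$ vertices.
\end{thm}

The proof occupies Sections~\ref{s5} and~\ref{s6}. To compare it with the complete graph, we sharpen the estimates of~\cite{FKK} for $v_0$. Call $q$ {\em admissible for $c$} if $q$ is a prime power, $c<q-1$, and $c$ divides $q-1$ or $q$. By Dirichlet's theorem, every $c$ has infinitely many admissible $q$.

\begin{thm}\label{pack}
Let $k>c\ge1$.\\
$(i)$ $v_0(k,c+1)\ge\lceil k^2/c\rceil$.\\
$(ii)$ If $k$ is admissible for $c$, then $v_0(k,c+1)=\lceil k^2/c\rceil$.\\
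$(iii)$ $v_0(k,c+1)=(1+o(1))k^2/c$ as $k\to\infty$, uniformly in $c$.
\end{thm}

Part $(i)$ is a known bound for codes, recalled in Section~\ref{s3}. It removes the second term of~\eqref{eqFKK} and shows that the packings built in~\cite{FKK} are optimal. Parts $(ii)$ and $(iii)$ are proved in Section~\ref{s4}. The two theorems have the following consequences.

\begin{cor}\label{cor}
Let $c\ge1$ and let $G$ be a graph on $n$ vertices.\\
$(i)$ $\chi_\ell(K_n,c)\le\lceil\sqrt{cn}\,\rceil$. If $n\ge k_0^2$, then $\chi_\ell(G,c)\le\lceil\sqrt{cn}+1/2\rceil$.\\
$(ii)$ $\chi_\ell(K_n,c)=(1+o(1))\sqrt{cn}$ as $n\to\infty$, uniformly in $c\le n$.\\
$(iii)$ If $q$ is admissible for $c$ and $\lceil q^2/c\rceil<n\le\lceil(q+1)^2/c\rceil$, then $\chi_\ell(K_n,c)=q+1$.\\
$(iv)$ If in addition $q\ge k_0$, then $\chi_\ell(G,c)\le\chi_\ell(K_n,c)+1$ for all $n$ in $(iii)$, and
\[
 \chi_\ell(G,c)\le\chi_\ell(K_n,c)\qquad\text{for}\quad\left\lceil\frac{q^2}{c}\right\rceil<n\le\frac{q^2+q}{c}+1.
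\]
\end{cor}

\begin{proof}
$(i)$ Let $k=\lceil\sqrt{cn}\,\rceil$. If $k>c$, use~\eqref{eqK} and Theorem~\ref{pack}$(i)$. If $k\le c$, then $n\le k$ and we can color greedily. For the second statement, $k\ge\sqrt{cn}+1/2$ implies $k(k-1)\ge cn-1/4\ge c(n-1)$, so Theorem~\ref{main} applies.

$(ii)$ Fix $0<\eps<1$ and let $k=\lfloor(1-\eps)\sqrt{cn}\rfloor<n$. If $k\le c$, then $n$ equal lists show that $\chi_\ell(K_n,c)>k$. If $k>c$, the same conclusion follows for large $n$ from~\eqref{eqK} and Theorem~\ref{pack}$(iii)$. The upper bound is in $(i)$.

$(iii)$ By Theorem~\ref{pack} we have $v_0(q,c+1)<n\le v_0(q+1,c+1)$. Now use~\eqref{eqK}.

$(iv)$ Apply Theorem~\ref{main} with $k=q+2$ and with $k=q+1$, respectively.
\end{proof}

So for every $c$, conjecture~\eqref{eqC} holds for infinitely many $n$. For $\lceil q^2/c\rceil<n\le(q^2+q)/c$ the complete graph attains the bound $\lceil\sqrt{cn}+1/2\rceil$. The value $n=\lceil q^2/c\rceil+1$ shows that $1/2$ cannot be replaced by a negative constant. For $c\ge2$, part $(iii)$ also extends the interval on which $\chi_\ell(K_n,c)$ was determined in~\cite{FKK}, from length about $\frac{c+3}{c+1}\cdot\frac qc$ to length about $2q/c$.

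\section{The exact lower bound}\label{s3}

Theorem~\ref{pack}$(i)$ follows at once from the next claim. It is Rankin's bound~\cite{Rankin} for vectors at pairwise obtuse angles, which was applied to constant-weight codes by Agrell, Vardy and Zeger~\cite{AVZ}. We include the short proof.

\begin{claim}
If $v<k^2/c$, then the incidence vectors of the blocks of a $(v,k,c+1)$ packing are linearly independent over the reals.
\end{claim}

\begin{proof}
All blocks have the same size, so the coefficients of a linear dependence add up to $0$. A nontrivial dependence therefore gives a vector $f$ that is a convex combination of each of two disjoint subfamilies. Multiplying the two representations gives $\langle f,f\rangle\le c$. The $v$ coordinates of $f$ add up to $k$, so $\langle f,f\rangle\ge k^2/v>c$, a contradiction.
\end{proof}

\section{Constructions of packings}\label{s4}

Theorem~\ref{pack}$(ii)$ follows by comparing part $(i)$ with two known constructions. The first is built on F\"uredi's $K_{2,c+1}$-free graphs~\cite{F}.

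\begin{cons}[\cite{FKK}]\label{consF}
Let $q$ be a prime power, and let $c<q-1$ divide $q-1$. Then there is a $\big(\frac{q^2-1}{c}+1,q,c+1\big)$ packing with $\frac{q^2-1}{c}+\lfloor\frac{q+1}{c}\rfloor$ blocks.
\end{cons}

This packing has $\lceil q^2/c\rceil$ points, and it is abundant because $c\le(q-1)/2$.

The second is a classical symmetric net~\cite{BJL} with one extra block. Let $c<q$ divide $q$, and let $H$ be an additive subgroup of $\mathbb F_q$ of order $c$. Take the $q^2/c$ points of $\mathbb F_q\times(\mathbb F_q/H)$. For $a\in\mathbb F_q$ and $b+H\in\mathbb F_q/H$, take the block $\{(x,ax+b+H):x\in\mathbb F_q\}$. Two of these $q^2/c$ blocks are disjoint if they have the same $a$, and share $c$ points otherwise. The $q$-set $H\times(\mathbb F_q/H)$ meets each of them in $c$ points, and adding it makes the packing abundant.

\begin{proof}[Proof of Theorem~\ref{pack}$(iii)$]
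Fix $0<\eps<1$ and let $k$ be large. Since $k^2/c>k$, it suffices to show that $v_0(k,c+1)\le(1+\eps)^2k^2/c+1$.

Suppose first that $c\le(\log k)^2$. By the Siegel--Walfisz theorem~\cite{Dav}, the number of primes up to $x$ that are $1$ modulo $c$ is ${\rm li}(x)/\varphi(c)+O(x(\log x)^{-4})$, uniformly in $c\le(\log x)^2$. So there is such a prime $q$ in $[k,(1+\eps)k]$. Take Construction~\ref{consF} and delete $q-k$ points from each block.

If $c>(\log k)^2$, let $v=\lceil(1+\eps)k^2/c\rceil$ and choose $v+1$ independent random $k$-subsets of a $v$-set. The size of each pairwise intersection is hypergeometric with mean at most $c/(1+\eps)$. So it exceeds $c$ with probability at most $\exp(-\eps^2c/6)=o(k^{-4})$. There are $O(k^4)$ pairs, so some choice is an abundant packing.
\end{proof}

\section{Independent sets with a common color}\label{s5}

We now prepare the proof of Theorem~\ref{main}. Let $L$ be a $(k,c)$-list for an $n$-vertex graph $G$ with vertex set $V$, where $c(n-1)\le k(k-1)$. If $c\ge k$, then $n\le k$ and we can color greedily, so let $c<k$. By adding isolated vertices we may assume that $n=\lfloor k(k-1)/c\rfloor+1$. From now on $k$ is sufficiently large, and all estimates are uniform in $c$, $G$ and $L$. Put
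\[
 N=k^2/c,\qquad\eta=10^{-4}.
\]
Regarding~\eqref{eqJ} as a function of a real variable, we have
\begin{equation}\label{eqN}
 (1-1/k)N<n<N\le k^2,\qquad J(n)\ge n,\qquad J(y)\ge\frac{cy}{k+cy}\,N\quad(y\ge1).
\end{equation}
Moreover $J'(y)=k^2(k-c)/(k-c+cy)^2$, and so
\begin{equation}\label{eqD}
 J(y)\ge(1-3/k)N\quad\text{and}\quad J'(y)\le9/k\qquad\text{for }y\ge N/3.
\end{equation}

For $S\subseteq V$ and a color $x$, let $S_x=\{u\in S:x\in L(u)\}$, and let $\alpha_x(S)$ be the independence number of $G[S_x]$. The sum $\sum_x\alpha_x(S)$ is the one in Hilton and Johnson's version of Hall's condition~\cite{HJ}. We show that it obeys the Johnson bound. The key point is that, for large $S$, this remains true after every term exceeding $1$ is reduced by a fixed proportion. Define the nondecreasing function
\[
 \psi(0)=0,\qquad\psi(1)=1,\qquad\psi(a)=(1-\eta)a\quad(a\ge2).
\]

\begin{claim}\label{johnson}
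Let $S\subseteq V$ and $s=|S|\ge1$.\\
$(i)$ $\sum_x\alpha_x(S)\ge J(s)$.\\
$(ii)$ If $s\ge N/3$, then $\sum_x\psi(\alpha_x(S))\ge J(s)$.
\end{claim}

For distinct vertices $u,w$ whose lists meet, put
\[
 \omega(u,w)=\min\Big\{1,\frac{c}{|L(u)\cap L(w)|}\Big\},
\]
and let $\omega(u,u)=1$. Note that $\omega=1$ on edges. For $A\subseteq V_x$, let $\Phi(A)=\sum_{u,w\in A}\omega(u,w)$, the sum being over ordered pairs. If $G[A]$ has independence number at most $a$, where $a\ge1$, then~\eqref{eqT} gives $\Phi(A)\ge|A|^2/a$. Hence for every real $\kappa$,
\begin{equation}\label{eqA}
 2\kappa|A|-\Phi(A)\le a\kappa^2.
\end{equation}
Near equality would require $A$ to be close to a union of $a$ cliques of size $\kappa$ with little weight between them. The next lemma shows that this is impossible when $a\ge2$ and $\kappa$ is comparable to $k$. The cliques $P_u$ in its proof are a standard device, see e.g.\ Fajtlowicz~\cite{Faj}.

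\begin{lem}\label{gain}
Let $\kappa\ge k/3$ and $a\ge2$. If $A\subseteq V_x$ and $G[A]$ has independence number at most $a$, then
\[
 2\kappa|A|-\Phi(A)\le(1-\eta)a\kappa^2.
\]
\end{lem}

\begin{proof}
Replace $A$ by a subset that maximizes the left-hand side. Deleting a vertex $u$ does not increase this quantity, so $2\kappa-2\sum_{w\in A}\omega(u,w)+1\ge0$. Therefore every closed neighborhood in $G[A]$ has at most $R:=\kappa+1/2$ vertices.

Put $d=|A|/R$ and $g=\Phi(A)/R^2$. Since $(1-2\eta)R^2\le(1-\eta)\kappa^2$ for large $k$, it suffices to prove $2d-g\le(1-2\eta)a$. Suppose that
\begin{equation}\label{eqS}
 2d-g>(1-2\eta)a.
\end{equation}
As $g\ge d^2/a$, we get $(a-d)^2<2\eta a^2$, and so $d>0.975a$.

Let $I$ be a maximum independent set of $G[A]$. For $u\in I$, let $P_u$ be the set of vertices of $A$ whose closed neighborhood meets $I$ exactly in $\{u\}$. These sets are disjoint. Each $P_u$ is a clique, since two nonadjacent members could replace $u$ in $I$. Put $p_u=|P_u|/R\le1$.

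Every vertex of $A$ outside these cliques has at least two neighbors in $I$. Adding up the sizes of the closed neighborhoods of the vertices of $I$, we obtain $2d-\sum_up_u\le a$. It follows that $d\le a$ and $\sum_up_u>0.95a$. Hence
\[
 \rho:=\sum_{u\in I}p_u^2\ge\frac1a\Big(\sum_{u\in I}p_u\Big)^2>0.9a\ge1.8.
\]

Next we bound the weight between two of the cliques. Let $f_u$ be the sum of the incidence vectors of the lists $L(w)$, $w\in P_u$. Since $P_u$ is a clique and $k\le3R$,
\[
 \|f_u\|^2\le k|P_u|+c|P_u|^2\le(c+3)R^2.
\]
So for distinct $u,u'\in I$,
\[
 \sum_{w\in P_u,\ w'\in P_{u'}}|L(w)\cap L(w')|=\langle f_u,f_{u'}\rangle\le(c+3)R^2.
\]
We have $\omega(w,w')\ge c/(c+|L(w)\cap L(w')|)$, so the Cauchy--Schwarz inequality gives
\[
 \sum_{w\in P_u,\ w'\in P_{u'}}\omega(w,w')
 \ge\frac{c\,|P_u|^2|P_{u'}|^2}{c|P_u||P_{u'}|+(c+3)R^2}
 \ge\frac{c}{2c+3}\,p_u^2p_{u'}^2R^2\ge\frac15\,p_u^2p_{u'}^2R^2.
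\]
Adding the weights inside and between the cliques, and using $p_u^4\le p_u^2$, we get
\[
 g\ge\rho+\frac15\sum_{u\ne u'}p_u^2p_{u'}^2\ge\rho+\frac15\rho(\rho-1)\ge1.16\rho>1.04a.
\]
Thus $2d-g<0.96a$, contradicting~\eqref{eqS}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{johnson}]
Let $\kappa=1+c(s-1)/k$, so that $J(s)=ks/\kappa$. An ordered pair of distinct vertices of $S$ contributes at most $c$ to $\sum_x\Phi(S_x)$. Hence
\[
 \sum_x|S_x|=ks,\qquad\sum_x\Phi(S_x)\le ks+cs(s-1)=\kappa ks,
\]
and therefore
\[
 \sum_x\big(2\kappa|S_x|-\Phi(S_x)\big)\ge\kappa ks=\kappa^2J(s).
\]
Now~\eqref{eqA} gives $(i)$. If $s\ge N/3$, then $\kappa\ge k/3$. Using Lemma~\ref{gain} in place of~\eqref{eqA} for the colors with $\alpha_x(S)\ge2$ gives $(ii)$.
\end{proof}

We also need a version of Claim~\ref{johnson}$(i)$ for a random set of colors that holds for all large $S$ at once. Its proof discards colors of high degree, as in~\cite{MT,KK}, and then uses the fourth moment case of the noncommutative Khintchine inequality, which we verify directly.

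\begin{lem}\label{random}
Fix $\beta,\sigma,\eps\in(0,1)$. Let $X$ contain each color independently with probability $\beta$. With probability $1-o(1)$, every $S\subseteq V$ with $|S|\ge\sigma N$ satisfies
\[
 \sum_{x\in X}\alpha_x(S)\ge(\beta-\eps)N.
\]
\end{lem}

\begin{proof}
For each vertex $u$, the degrees of $u$ in the graphs $G[V_x]$, $x\in L(u)$, add up to at most $c(n-1)\le k^2$. Let $B_x$ be the set of vertices of degree at most $k^{4/3}$ in $G[V_x]$. Then each vertex lies in at least $k-k^{2/3}$ of the sets $B_x$. By Chernoff's bound and $n\le k^2$, with probability $1-o(1)$ every vertex lies in $B_x$ for at least $(\beta-o(1))k$ colors $x\in X$.

Let $A_x$ be the adjacency matrix of $G[B_x]$, padded with zeros to an $n\times n$ matrix. The matrix $\sum_xA_x$ has entries at most $c$ and row sums at most $k^2$. The positive semidefinite matrix $M=\sum_xA_x^2$ has nonnegative entries, row sums at most $k^{10/3}$, and trace at most $nk^2\le k^4$. Thus $\tr M^2\le k^{22/3}$.

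Let $\xi_x=1-\beta$ if $x\in X$ and $\xi_x=-\beta$ otherwise, and put $Z=\sum_x\xi_xA_x$. The expectation of a product of four of the $\xi_x$ vanishes unless the indices split into two pairs of equal ones, and then it lies in $[0,1]$. Products of the $A_x$ have nonnegative trace, and $\tr(A_xA_y)^2\le\tr A_x^2A_y^2$ by Cauchy--Schwarz. Hence
\[
 \E\tr Z^4\le\sum_{x,y}\big(2\tr A_x^2A_y^2+\tr(A_xA_y)^2\big)\le3\tr M^2\le3k^{22/3}.
\]
By Markov's inequality, the spectral norm of $Z$ is at most $k^{15/8}$ with probability $1-o(1)$.

Assume that both events hold, and let $s=|S|\ge\sigma N$, so that $cs\ge\sigma k^2$. Let $G[S\cap B_x]$ have $d_x$ vertices and $e_x$ edges. Then $\sum_{x\in X}d_x\ge(\beta-o(1))ks$, and
\[
 \sum_{x\in X}(d_x+2e_x)\le ks+\one_S^{T}\Big(\beta\sum_xA_x+Z\Big)\one_S
 \le ks+\beta cs^2+k^{15/8}s=(\beta+o(1))cs^2.
\]
By~\eqref{eqT} and Cauchy--Schwarz,
\[
 \sum_{x\in X}\alpha_x(S)\ge\frac{\big(\sum_{x\in X}d_x\big)^2}{\sum_{x\in X}(d_x+2e_x)}\ge(\beta-o(1))\frac{k^2}{c}.\qedhere
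\]
\end{proof}

\section{List colorings}\label{s6}

We keep the notation of Section~\ref{s5} and color $G$ one color at a time. A {\em sweep} passes through all the colors in a fixed order and maintains the set $U$ of uncolored vertices. On reaching a color $x$, it records the number $a_x=\alpha_x(U)$. It then either skips $x$ or {\em uses} it, which means giving $x$ to a maximum independent set of $G[U_x]$, chosen by a fixed rule. Since $U$ only shrinks,
\begin{equation}\label{eqM}
 \alpha_x(S)\le a_x\quad\text{for every set $S$ that is uncolored at the end of the sweep.}
\end{equation}

For $W\subseteq V$, let $h(W)$ be the sum of those $\alpha_x(W)$ that are at least $2$. The proof splits according to the size of $h$. When $h$ is small we form the color classes of size at least two first and finish with a matching, a plan familiar from work on Ohba's conjecture~\cite{RS}. When $h$ is large, Claim~\ref{johnson}$(ii)$ provides enough slack to finish with Lemma~\ref{LLL}.

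\begin{proof}[Proof of Theorem~\ref{main}]
{\em Case 1: some $W\subseteq V$ has $|V\setminus W|\le n/16$ and $h(W)\le n/16$.}

Let $X$ contain each color independently with probability $\beta=\eta/4$. Perform a sweep that uses $x$ if and only if $a_x\ge2$ and $x\notin X$. Put
\[
 m=\sum_{x\notin X,\ a_x\ge2}a_x,\qquad z=\sum_{x\in X,\ a_x\ge2}a_x,
\]
so that $m$ is the number of colored vertices.

Let $C$ be the class of a used color $x$. If $|C\cap W|\ge2$, then $\alpha_x(W)\ge2$ and $|C|\le\alpha_x(W)+|C\setminus W|$. Otherwise $|C|\le2|C\setminus W|$, because $|C|\ge2$. The classes are disjoint, so
\begin{equation}\label{eqm}
 m\le h(W)+2|V\setminus W|\le3n/16.
\end{equation}

The number $a_x$ depends only on which of the earlier colors belong to $X$. Therefore $\E z=\frac{\beta}{1-\beta}\E m\le\frac\eta2\E m$. The variable $\eta m/2-z$ thus has nonnegative mean, and it never exceeds $n$. The probability $p$ that some list has fewer than $\beta k/2$ colors in $X$ is at most $n\exp(-\beta k/8)$, so $np-(1-p)/2<0$. Consequently we can fix $X$ so that
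\begin{equation}\label{eqX}
 z\le\frac{\eta m}{2}+\frac12\qquad\text{and}\qquad|L(u)\cap X|\ge\frac{\beta k}{2}\quad\text{for all }u\in V.
\end{equation}

Let $U$ be the set left uncolored. For $u\in U$, let $L'(u)$ consist of the unused colors of $L(u)$, and write $L'(S)=\bigcup_{u\in S}L'(u)$. If the lists $L'$ satisfy Hall's condition, we are done. Otherwise choose $S\subseteq U$ with $|S|-|L'(S)|$ maximum, and let $s=|S|$. Then $|L'(S)|\le s-1$. By maximality, the sets $L'(u)\setminus L'(S)$, $u\in U\setminus S$, satisfy Hall's condition. So $U\setminus S$ can be given distinct unused colors outside $L'(S)$, and it remains to color $G[S]$ from $L'$.

A color $x$ with $\alpha_x(S)\ge1$ either was used or lies in $L'(S)$. If $x\in L'(S)$ and $\alpha_x(S)\ge2$, then by~\eqref{eqM} it was skipped although $a_x\ge2$, so $a_x$ is counted in $z$. Using~\eqref{eqM} and~\eqref{eqX}, we obtain
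\begin{align}
 \sum_x\alpha_x(S)&\le|L'(S)|+z+m<s+(1+\eta/2)m,\label{eqU1}\\
 \sum_x\psi(\alpha_x(S))&\le|L'(S)|+z+(1-\eta)m<s+(1-\eta/2)m.\label{eqU2}
\end{align}

Suppose that $s\ge N/3$. By~\eqref{eqN}, \eqref{eqD} and $n-s\ge m$,
\[
 J(s)\ge J(n)-\frac9k(n-s)\ge n-\frac\eta2(n-s)\ge s+(1-\eta/2)m.
\]
Together with~\eqref{eqU2}, this contradicts Claim~\ref{johnson}$(ii)$.

Hence $s<N/3$. Now Claim~\ref{johnson}$(i)$, \eqref{eqm} and~\eqref{eqU1} give $J(s)<0.6N$. By the last inequality in~\eqref{eqN}, this forces $cs<1.5k$. No color of $X$ was used, so by~\eqref{eqX} each list $L'(u)$ has at least $\beta k/2$ colors. Since $8cs<12k\le(\beta k/2)^2$, Lemma~\ref{LLL} colors $G[S]$ from $L'$.

\medskip\noindent
{\em Case 2: every $W\subseteq V$ with $|V\setminus W|\le n/16$ has $h(W)>n/16$.}

Put $\gamma=\eta/20$. For every such $W$, Claim~\ref{johnson}$(ii)$, \eqref{eqN} and~\eqref{eqD} give
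\begin{equation}\label{eqW}
 \sum_x\alpha_x(W)=\sum_x\psi(\alpha_x(W))+\eta h(W)\ge J(|W|)+\frac{\eta n}{16}\ge(1+\gamma)N.
\end{equation}
Let
\[
 \beta_1=\frac1{20},\qquad\beta_0=\frac{\gamma\beta_1}{4},\qquad\beta_2=1-\beta_0-\beta_1.
\]
Place each color independently into one of three sets $X_0,X_1,X_2$, with probabilities $\beta_0,\beta_1,\beta_2$.

Perform a sweep that uses exactly the colors of $X_1$, and let $m$ be the number of vertices it colors. As in Case 1, $a_x$ is independent of the placement of $x$, so $\E m=\beta_1\E\sum_xa_x$. Put $\tau=(1+\gamma/2)\beta_1N$ and $p=\Pr(m>\tau)$. Note that $\tau\le n/16$. So whenever $m\le\tau$, we can apply~\eqref{eqW} to the uncolored set, and~\eqref{eqM} gives $\sum_xa_x\ge(1+\gamma)N$. Thus
\[
 (1-p)(1+\gamma)\beta_1N\le\E m\le\tau+pN,
\]
which implies $p\ge\gamma\beta_1/4$. This is a positive absolute constant. By Chernoff's bound and Lemma~\ref{random}, we can therefore fix the partition so that all of the following hold:
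\begin{itemize}
\item $m>\tau$;
\item every list has at least $\beta_0k/2$ colors in $X_0$;
\item $\sum_{x\in X_2}\alpha_x(S)\ge(\beta_2-\beta_0)N$ for every $S\subseteq V$ with $|S|\ge\sigma N$, where $\sigma=\beta_0^2/32$.
\end{itemize}

On the remaining vertices perform a second sweep, using exactly the colors of $X_2$. Let $S$ be the set that is still uncolored. By~\eqref{eqM}, this sweep colored at least $\sum_{x\in X_2}\alpha_x(S)$ vertices. If $|S|\ge\sigma N$, then
\[
 n>\tau+(\beta_2-\beta_0)N=\Big(1+\frac{\gamma\beta_1}{2}-2\beta_0\Big)N=N,
\]
contrary to~\eqref{eqN}. So $|S|<\sigma N$, and $8c|S|<8\sigma k^2=(\beta_0k/2)^2$. By Lemma~\ref{LLL}, $G[S]$ can be colored from the lists $L(u)\cap X_0$, whose colors have not been used. This completes the coloring of $G$.
\end{proof}

We have not proved~\eqref{eqC} for all $n$. By Corollary~\ref{cor}$(i)$ it would imply the following statement, which Theorem~\ref{main} misses by at most one color when $n$ is large.

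\begin{conj}
Every $n$-vertex graph $G$ satisfies $\chi_\ell(G,c)\le\lceil\sqrt{cn}\,\rceil$ for all $c\ge1$.
\end{conj}

It would also be interesting to know whether $\chi_\ell(G,c)\le\sqrt{c\Delta}+O(1)$ for graphs of maximum degree $\Delta$. Related problems on separated lists are studied in~\cite{DEKO,EKT}, and multicolorings of complete graphs from such lists in~\cite{GGT}.

\begin{thebibliography}{99}\small

\bibitem{AVZ} E. Agrell, A. Vardy and K. Zeger, Upper bounds for constant-weight codes, {\em IEEE Trans. Inform. Theory} 46 (2000), 2373--2395.

\bibitem{BJL} T. Beth, D. Jungnickel and H. Lenz, {\em Design Theory}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Dav} H. Davenport, {\em Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{DEKO} Z. Dvo\v{r}\'ak, L. Esperet, R. J. Kang and K. Ozeki, Single-conflict colouring, arXiv:1803.10962.

\bibitem{EKT} L. Esperet, R. J. Kang and S. Thomass\'e, Separation choosability and dense bipartite induced subgraphs, arXiv:1802.03727.

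\bibitem{Faj} S. Fajtlowicz, On the size of independent sets in graphs, {\em Congr. Numer.} 21 (1978), 269--274.

\bibitem{F} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, {\em J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{FKK} Z. F\"uredi, A. Kostochka and M. Kumbhat, Minimal abundant packings and choosability with separation, arXiv:1303.4030.

\bibitem{GS} S. Glock and B. Sudakov, An average degree condition for independent transversals, {\em J. Combin. Theory Ser. B} 154 (2022), 370--391.

\bibitem{GGT} J.-C. Godin, R. Grisot and O. Togni, On list coloring with separation of the complete graph and set system intersections, arXiv:2209.03436.

\bibitem{HJ} A. J. W. Hilton and P. D. Johnson, Jr., Extending Hall's theorem, in {\em Topics in Combinatorics and Graph Theory}, Physica, Heidelberg, 1990, 359--371.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, {\em Random Graphs}, Wiley, 2000.

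\bibitem{Johnson} S. M. Johnson, A new upper bound for error-correcting codes, {\em IRE Trans. Inform. Theory} 8 (1962), 203--207.

\bibitem{KK} R. J. Kang and T. Kelly, Colorings, transversals, and local sparsity, {\em Random Structures Algorithms} 61 (2022), 173--192.

\bibitem{KTV} J. Kratochv\'{\i}l, Zs. Tuza and M. Voigt, Brooks-type theorems for choosability with separation, {\em J. Graph Theory} 27 (1998), 43--49.

\bibitem{MT} M. Molloy and G. Thron, An asymptotically tight bound on the adaptable chromatic number, {\em J. Graph Theory} 71 (2012), 331--351.

\bibitem{Rankin} R. A. Rankin, The closest packing of spherical caps in $n$ dimensions, {\em Proc. Glasgow Math. Assoc.} 2 (1955), 139--144.

\bibitem{RS} B. Reed and B. Sudakov, List colouring of graphs with at most $(2-o(1))\chi$ vertices, arXiv:math/0304467.

\end{thebibliography}

\end{document}
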